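\documentclass[11pt,english]{smfart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jt}{\langle 2t\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted Hermite bounds and global solutions for cubic NLS]{Weighted bounds for Hermite functions and random global solutions for the cubic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burq, Poiret and Thomann on global existence and scattering for the cubic Schr\"odinger equation on $\R^3$ with random supercritical data. A tensor Hermite function gains half a derivative pointwise, at the price of a weight $\jx^{1/2}$, and the other two factors of the nonlinearity absorb this weight. The nonlinear estimate then follows from the H\"older inequality. No bilinear estimate, Bourgain space, dyadic decomposition, microlocal analysis or Wiener chaos bound is needed. The whole range of exponents is covered, and uniqueness holds without any auxiliary space.
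\end{abstract}

\begin{altabstract}
Nous donnons une preuve courte du th\'eor\`eme de Burq, Poiret et Thomann sur l'existence globale et la diffusion pour l'\'equation de Schr\"odinger cubique sur $\R^3$ \`a donn\'ees al\'eatoires surcritiques. Une borne ponctuelle \`a poids sur les fonctions de Hermite tensorielles ram\`ene l'estimation non lin\'eaire \`a l'in\'egalit\'e de H\"older.
\end{altabstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Introduction}
This article concerns the equation
\begin{equation}\label{nls}
\left\{
\begin{aligned}
&i\partial_tU+\Delta U=\kappa|U|^2U,\qquad (t,x)\in\R\times\R^3,\\
&U(0,x)=f(x),
\end{aligned}
\right.
\end{equation}
where $\kappa\in\{-1,1\}$ and $f$ is a random function, rougher than the critical space $H^{1/2}(\R^3)$. Our aim is to simplify the proof of the main result of Burq--Poiret--Thomann \cite[Theorem 1.2]{BPT}, which originates in the work of Poiret \cite{P1}.\medskip

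The construction of rough solutions from random data was developed by Bourgain \cite{Bou} and Burq--Tzvetkov \cite{BT1}. Random Hermite series were combined with the lens transform by Thomann \cite{Tho}, Burq--Thomann--Tzvetkov \cite{BTT} and Deng \cite{De}, and later by Poiret--Robert--Thomann \cite{PRT2}, Burq--Thomann \cite{BTh} and Burq--Koch--Tzvetkov--Visciglia \cite{BKTV}. For \eqref{nls} with randomisations in the Fourier variable, see B\'enyi--Oh--Pocovnicu \cite{BOP}, Camps \cite{Ca} and Shen--Soffer--Wu \cite{SSW}.\medskip

Let $(e_k)_{k\in\N}$ be the real, $L^2$-normalised Hermite functions on $\R$, so that
\[
-e_k''+x^2e_k=\nu_k^2e_k,\qquad \nu_k=\sqrt{2k+1}.
\]
As in \cite[Theorem 1.2]{BPT}, we use the tensor eigenbasis of the harmonic oscillator $H=-\Delta+|x|^2$ on $\R^3$. For $n\in\N^3$,
\[
h_n(x)=e_{n_1}(x_1)e_{n_2}(x_2)e_{n_3}(x_3),\qquad Hh_n=\lambda_n^2h_n,\qquad \lambda_n^2=\nu_{n_1}^2+\nu_{n_2}^2+\nu_{n_3}^2.
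\]
For $a\geq0$, let $\HH^a$ be the domain of $H^{a/2}$, with norm $\|f\|_{\HH^a}=\|H^{a/2}f\|_{L^2}$. Let $(g_n)$ be independent standard complex Gaussian variables on a probability space $(\Omega,\mathcal T,P)$. To $u_0=\sum c_nh_n\in\HH^\sigma$ we associate
\[
u_0^\omega=\sum_{n\in\N^3}c_ng_n(\omega)h_n,
\]
and we call $\mu$ the law of $u_0^\omega$ on $\HH^\sigma$.

\subsection{Global existence and scattering for random data}
By a global solution of \eqref{nls} we mean a function $U\in\CC(\R;L^2)\cap L^3_{loc}(\R\times\R^3)$ which has the prescribed initial value and satisfies the equation in the sense of distributions.

\begin{thm}[Burq--Poiret--Thomann]\label{main}
Let $0<\sigma<\frac12<s<\frac12+\sigma$ and $u_0\in\HH^\sigma$. There is a Borel set $\Sigma\subset\HH^\sigma$ with the following properties.
\begin{enumerate}[$(i)$]
\item The event $\Omega'=\{\omega:u_0^\omega\in\Sigma\}$ has positive probability.
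\item For every $f\in\Sigma$, equation \eqref{nls} has exactly one global solution $U$ such that
\[
U(t)-e^{it\Delta}f\in\CC(\R;\HH^s).
\]
\item For every $f\in\Sigma$, there are $L_\pm\in\HH^s$ such that, as $t\to\pm\infty$,
\[
\big\|U(t)-e^{it\Delta}(f+L_\pm)\big\|_{H^s}\longrightarrow0,\qquad
\big\|e^{-it\Delta}U(t)-(f+L_\pm)\big\|_{\HH^s}\longrightarrow0.
\]
\item The conditional probability $\mu\big(f\in\Sigma\;\big|\;\|f\|_{\HH^\sigma}\leq\eta\big)$ tends to $1$ as $\eta\to0$.
\end{enumerate}
\end{thm}

After the lens transform, one looks for a solution $u=z+v$, where $z$ is the linear evolution of $f$ and $v$ takes values in $\HH^s$. The difficulty is to gain almost half a derivative when the derivatives fall on $z$. In \cite{BPT} this gain comes from a bilinear Strichartz estimate for $H$, proved with a semi-classical parametrix. That estimate is transferred to Bourgain spaces and applied to the dyadic interactions case by case. Estimates on products of Hermite functions and on Wiener chaos handle the terms which are quadratic or cubic in $z$.

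We replace these steps by the elementary bound
\begin{equation}\label{key}
|h_n(x)|\leq C\lambda_n^{-1/2}\jx^{1/2}.
\end{equation}
With the Khintchine inequality, it shows that $\jx^{-s}z$ is H\"older continuous in $x$, of some order larger than $s$. The weight is harmless, because $\jx^s|u|^2$ belongs to $L^2$. The whole nonlinearity is then treated at once (Proposition \ref{nonlin}).\medskip

The general scheme (lens transform, then a fixed point around the linear solution) is the one of \cite{Tho,BTT,P1,BPT}, and the use of the Khintchine inequality follows \cite{BT1}. Trading a weight for half a derivative is also the mechanism of the Kato smoothing effect, used in \cite{BTT,P2} and, for nonlinearities of degree at least five, in \cite[Section 8]{BPT}. There the rough factor is placed in a weighted $L^2_{t,x}$ space. Here it is placed in a weighted $L^p_tL^\infty_x$ space with $p$ large, which is what makes the cubic case accessible. Poiret--Robert--Thomann \cite{PRT2} also avoid bilinear estimates, but they require the $c_n$ to be evenly spread over each energy level, whereas Theorem \ref{main} allows arbitrary coefficients.

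The one-dimensional bound behind \eqref{key} is classical, and weighted or pointwise Hermite bounds already appear in probabilistic settings in \cite{PRT1}, \cite[Appendix D]{BTh} and \cite{GL}. Our contribution is the observation that \eqref{key} can take the place of the bilinear theory. The other theorems of \cite{BPT}, including the bilinear estimate itself, are neither used nor reproved.

\subsection{Notations}
We write $\jx=(1+|x|^2)^{1/2}$, $F(u)=|u|^2u$, $D_yf=f(\cdot+y)-f$ and $I=[-\frac\pi4,\frac\pi4]$. The usual Sobolev space $W^{a,r}$ on $\R^3$ has norm $\|(1-\Delta)^{a/2}f\|_{L^r}$, and $H^a=W^{a,2}$. We fix $\sigma$ and $s$ as in Theorem \ref{main}, and then exponents $p,q,\rho$ such that
\begin{equation}\label{param}
0<\frac3p<\min\Big(s-\frac12,\ \frac12+\sigma-s\Big),\qquad \frac1p+\frac2q=1,\qquad \rho=\frac12+\sigma-\frac3p.
\end{equation}
In particular $p>12$, $\sigma p>3$, $2<q<p$ and $s<\rho<1$. Constants $C$ depend only on $\sigma$, $s$ and $p$.

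\subsection{Organization of the article}
Section \ref{S2} collects the classical tools and proves the bounds on Hermite functions. Section \ref{S3} is deterministic: it gives existence, scattering and uniqueness when one norm of the linear evolution is small. Section \ref{S4} estimates this norm for random data and concludes.

\section{Preliminary results}\label{S2}

\subsection{The lens transformation}
For $t\in\R$, set
\[
\tau(t)=\frac12\arctan(2t),\qquad (\LL_tf)(x)=\jt^{-3/2}\,e^{it|x|^2/\jt^2}f\big(x/\jt\big).
\]
The lens identity (see \cite{Car,Tao}) is
\begin{equation}\label{lens}
e^{it\Delta}=\LL_t\,e^{-i\tau(t)H}.
\end{equation}
It is immediate from the definitions that
\begin{equation}\label{lens2}
F(\LL_tf)=\jt^{-3}\LL_tF(f),\qquad \jt^{-3}\,dt=\cos(2\tau)\,d\tau.
\end{equation}

\subsection{Sobolev norms and Strichartz estimates}
The space $\HH^s$ consists of the $f\in H^s$ such that $\jx^sf\in L^2$, and its norm is equivalent to $\|f\|_{H^s}+\|\jx^sf\|_{L^2}$ (see \cite[Lemma 2.4]{YZ}). Since $0<s<1$, the Plancherel theorem turns this into
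\begin{equation}\label{norm}
\|f\|_{\HH^s}^2\approx\|\jx^sf\|_{L^2}^2+\int_{|y|\leq1}\|D_yf\|_{L^2}^2\,\frac{dy}{|y|^{3+2s}}.
\end{equation}
The group $e^{-i\tau H}$ is unitary on $\HH^s$. The group $e^{it\Delta}$ is bounded on $\HH^s$ locally uniformly in $t$, by the identity $xe^{it\Delta}=e^{it\Delta}(x-2it\nabla)$ and interpolation between $L^2$ and $\HH^1$. By density of the Schwartz class, it is strongly continuous on $\HH^s$.

We use the Strichartz estimates for the free group \cite{KT}. If $a\in\R$, $2\leq q_j\leq\infty$ and $\frac2{q_j}+\frac3{r_j}=\frac32$ for $j=1,2$, then, uniformly in the interval $J\ni0$,
\begin{align}
\|e^{it\Delta}f\|_{L^{q_1}(J;W^{a,r_1})}&\leq C\|f\|_{H^a},\label{str1}\\
\Big\|\int_0^te^{i(t-t')\Delta}G(t')\,dt'\Big\|_{L^{q_1}(J;W^{a,r_1})}&\leq C\|G\|_{L^{q_2'}(J;W^{a,r_2'})}.\label{str2}
\end{align}
The second one is needed only for uniqueness. Define
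\[
\|v\|_X=\|v\|_{L^\infty(I;\HH^s)}+\|v\|_{L^q(I;L^\infty)}.
\]

\begin{lem}\label{duhamel}
For all $G\in L^1(I;\HH^s)$,
\[
\Big\|\int_0^\tau e^{-i(\tau-\tau')H}G(\tau')\,d\tau'\Big\|_X\leq C\|G\|_{L^1(I;\HH^s)}.
\]
\end{lem}

\begin{proof}
By the Minkowski inequality and unitarity, it suffices to prove
\[
\|e^{-i\tau H}f\|_{L^q(I;L^\infty)}\leq C\|f\|_{\HH^s}.
\]
Define $r$ by $\frac2q+\frac3r=\frac32$. Then $\frac3r=\frac12+\frac1p<s$, so $W^{s,r}\subset L^\infty$, and \eqref{str1} gives $\|e^{it\Delta}f\|_{L^q(\R;L^\infty)}\leq C\|f\|_{\HH^s}$. Using \eqref{lens} for $|t|\leq\frac12$, we get the desired bound on $[-\frac\pi8,\frac\pi8]$. Applying it to $e^{\pm i\pi H/8}f$ covers $I$.
\end{proof}

\subsection{Weighted bounds for the Hermite functions}
We take from the literature two unweighted one-dimensional bounds (see \cite[Lemma 1.5.2]{Tha} or \cite{KoT}), which are also inputs of \cite{BPT}: for every $\eps>0$,
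\begin{equation}\label{classical}
\|e_k\|_{L^\infty(\R)}\leq C,\qquad \|e_k\|_{L^4(\R)}\leq C_\eps\,\nu_k^{-1/4+\eps}.
\end{equation}
The gain of half a derivative comes from the next lemma, proved by the usual energy argument for second order differential equations.

\begin{lem}\label{half}
For all $k\in\N$ and $x\in\R$, we have $|e_k(x)|\leq C\nu_k^{-1/2}\jx^{1/2}$.
\end{lem}

\begin{proof}
By parity we may assume $x\geq0$. The function $Q=(e_k')^2+(\nu_k^2-x^2)e_k^2$ vanishes at infinity and satisfies $Q'=-2xe_k^2$. Hence
\[
(\nu_k^2-x^2)e_k(x)^2\leq Q(x)=2\int_x^\infty ye_k(y)^2\,dy\leq\int_\R|y|e_k(y)^2\,dy\leq\|ye_k\|_{L^2}\leq\nu_k,
\]
because $\|e_k'\|_{L^2}^2+\|ye_k\|_{L^2}^2=\nu_k^2$. This proves the claim for $x\leq\nu_k/2$. For $x\geq\nu_k/2$ it follows from $|e_k|\leq C$.
\end{proof}

The linear solution will be measured in the space $Y$ defined by the norm
\begin{equation}\label{Y}
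\|z\|_Y=\|z\|_{W^{\sigma,p}}+\|\jx^{-s}z\|_{W^{\sigma+1/2,p}}+\|\jx^{s/2}z\|_{L^4}.
\end{equation}
Each term is a supremum of pairings with Schwartz functions. Thus $\|\cdot\|_Y$, with the value $+\infty$ allowed, is lower semicontinuous on $L^2$. The same is true of the norms of $L^\infty$ and $\HH^s$.

\begin{prop}\label{hermite}
For all $n\in\N^3$, we have $\|h_n\|_Y\leq C\lambda_n^\sigma$.
\end{prop}

\begin{proof}
One of the three factors of $h_n$ has $\nu_{n_j}^2\geq\lambda_n^2/3$. Lemma \ref{half} for this factor and \eqref{classical} for the other two give \eqref{key}. Now $\jx^{1/2-s}\in L^p(\R^3)$ by \eqref{param}. Using also $\|h_n\|_{L^2}=1$ and \eqref{classical} with $\eps=\sigma/2$, we obtain
\[
\|h_n\|_{L^p}\leq C,\qquad \|\jx^{-s}h_n\|_{L^p}\leq C\lambda_n^{-1/2},\qquad \|h_n\|_{L^4}\leq C\lambda_n^{-1/4+\sigma/2}.
\]
Recall that $xe_k$ and $e_k'$ are equal to $\sqrt{k/2}\,e_{k-1}\pm\sqrt{(k+1)/2}\,e_{k+1}$. So $x_jh_n$ and $\partial_jh_n$ are combinations of at most two basis functions, with eigenvalues $\lambda_n^2\pm2$ and coefficients bounded by $\lambda_n$. Therefore
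\[
\|h_n\|_{W^{1,p}}\leq C\lambda_n,\qquad \|\jx^{-s}h_n\|_{W^{1,p}}\leq C\lambda_n^{1/2},\qquad \|\jx h_n\|_{L^4}\leq C\lambda_n^{3/4+\sigma/2}.
\]
Interpolate between the two displays, with the respective parameters $\sigma$, $\sigma+\frac12$ and $\frac s2$. The three terms of \eqref{Y} are bounded by $C\lambda_n^\sigma$, $C\lambda_n^\sigma$ and $C\lambda_n^{s/2-1/4+\sigma/2}$. The last exponent is less than $\sigma$ because $s<\frac12+\sigma$.
\end{proof}

\section{The fixed point argument, scattering, and uniqueness}\label{S3}

\subsection{The nonlinear estimate}
The identity $F(a)-F(b)=(|a|^2+|b|^2)(a-b)+ab(\bar a-\bar b)$ gives
\begin{equation}\label{lip}
|F(a)-F(b)|\leq2\big(|a|^2+|b|^2\big)|a-b|,\qquad a,b\in\mathbb C.
\end{equation}
As in the deterministic theory \cite{CW}, we apply it to finite differences.

\begin{prop}\label{nonlin}
For all $z\in Y$ and $v\in\HH^s\cap L^\infty$,
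\[
\|F(z+v)\|_{\HH^s}\leq C\big(\|z\|_Y+\|v\|_{\HH^s}\big)\big(\|z\|_Y+\|v\|_{L^\infty}\big)^2.
\]
\end{prop}

\begin{proof}
We have the Sobolev embeddings $W^{\sigma,p}\subset L^\infty$ and $W^{\sigma+1/2,p}\subset C^{0,\rho}$, and the identity
\[
\jx^{-s}D_yz=D_y\big(\jx^{-s}z\big)-z(\cdot+y)\,D_y\jx^{-s}.
\]
Since $\jx^{-s}$ is Lipschitz, they show that for $|y|\leq1$,
\begin{equation}\label{holder}
\|z\|_{L^\infty}\leq C\|z\|_Y,\qquad \|\jx^{-s}D_yz\|_{L^\infty}\leq C|y|^\rho\|z\|_Y.
\end{equation}
Put $u=z+v$, $A=\|z\|_Y+\|v\|_{\HH^s}$ and $B=\|z\|_Y+\|v\|_{L^\infty}$. Then $\|u\|_{L^\infty}\leq CB$ and
\begin{equation}\label{square}
\|\jx^s|u|^2\|_{L^2}\leq2\|\jx^{s/2}z\|_{L^4}^2+2\|\jx^sv\|_{L^2}\|v\|_{L^\infty}\leq CAB.
\end{equation}
In particular $\|\jx^sF(u)\|_{L^2}\leq CAB^2$.

For $|y|\leq1$, let $m_y=|u|^2+|u(\cdot+y)|^2$. Since $\jx\leq2\langle x+y\rangle$, \eqref{square} gives $\|\jx^sm_y\|_{L^2}\leq CAB$. By \eqref{lip} and \eqref{holder},
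\begin{align*}
\|D_yF(u)\|_{L^2}&\leq2\|m_y\|_{L^\infty}\|D_yv\|_{L^2}+2\|\jx^sm_y\|_{L^2}\|\jx^{-s}D_yz\|_{L^\infty}\\
&\leq CB^2\|D_yv\|_{L^2}+CAB^2|y|^\rho.
\end{align*}
We insert these bounds in \eqref{norm}. The integral $\int_{|y|\leq1}|y|^{2\rho-3-2s}\,dy$ is finite because $\rho>s$, and the result follows.
\end{proof}

\subsection{The equation with harmonic potential}
For $f\in L^2$, define
\[
N(f)=\|e^{-i\tau H}f\|_{L^p(I;Y)}\in[0,+\infty].
\]
By the Fatou lemma, $N$ is lower semicontinuous on $L^2$.

\begin{prop}\label{fixed}
There is $\delta>0$ with the following property. If $N(f)\leq\delta$ and $z(\tau)=e^{-i\tau H}f$, then there is $v\in\CC(I;L^2)$ with $\|v\|_X\leq\delta$ and $F(z+v)\in L^1(I;\HH^s)$ such that
\begin{equation}\label{eqv}
v(\tau)=-i\kappa\int_0^\tau e^{-i(\tau-\tau')H}\cos(2\tau')F(z+v)(\tau')\,d\tau',\qquad\tau\in I.
\end{equation}
\end{prop}

\begin{proof}
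Following Kato \cite{Ka}, we equip $\mathcal B=\{v\in\CC(I;L^2):\|v\|_X\leq\delta\}$ with the distance of $\CC(I;L^2)$. It is complete, by lower semicontinuity and the Fatou lemma. Let $\Phi(v)$ be the right-hand side of \eqref{eqv}.

For $v\in\mathcal B$, the function $\|z\|_Y+\|v\|_{\HH^s}$ has norm at most $C\delta$ in $L^p(I)$, and $\|z\|_Y+\|v\|_{L^\infty}$ has norm at most $C\delta$ in $L^q(I)$. Since $\frac1p+\frac2q=1$, Lemma \ref{duhamel} and Proposition \ref{nonlin} give
\[
\|\Phi(v)\|_X\leq C\|F(z+v)\|_{L^1(I;\HH^s)}\leq C\delta^3.
\]
For $v_1,v_2\in\mathcal B$, we have $\|z+v_j\|_{L^2(I;L^\infty)}\leq C\delta$, so \eqref{lip} gives
\[
\|\Phi(v_1)-\Phi(v_2)\|_{L^\infty(I;L^2)}\leq C\delta^2\|v_1-v_2\|_{L^\infty(I;L^2)}.
\]
For small $\delta$, the map $\Phi$ is thus a contraction of $\mathcal B$.
\end{proof}

\subsection{Global solutions and scattering}

\begin{prop}\label{global}
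If $N(f)\leq\delta$, then \eqref{nls} has a global solution $U\in L^2(\R;L^\infty)$ such that $U(t)-e^{it\Delta}f\in\CC(\R;\HH^s)$, and $U$ scatters as in Theorem \ref{main}~$(iii)$.
\end{prop}

\begin{proof}
Let $u=z+v$ be given by Proposition \ref{fixed}. Then $u(\tau)=e^{-i\tau H}(f+G(\tau))$, where
\[
G(\tau)=-i\kappa\int_0^\tau e^{i\tau'H}\cos(2\tau')F(u(\tau'))\,d\tau'
\]
is continuous from the closed interval $I$ to $\HH^s$. Set $U(t)=\LL_tu(\tau(t))$. By \eqref{lens} and \eqref{lens2},
\begin{equation}\label{profile}
U(t)=e^{it\Delta}\big(f+G(\tau(t))\big),\qquad G(\tau(t))=-i\kappa\int_0^te^{-it'\Delta}F(U(t'))\,dt',
\end{equation}
and
\[
\int_\R\|U(t)\|_{L^\infty}^2\,dt=\int_I\cos(2\tau)\|u(\tau)\|_{L^\infty}^2\,d\tau<\infty.
\]
The relations \eqref{profile} are the Duhamel formula for \eqref{nls}, so $U$ is a global solution. They also show that $U(t)-e^{it\Delta}f\in\CC(\R;\HH^s)$. With $L_\pm=G(\pm\frac\pi4)$, we have
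\[
e^{-it\Delta}U(t)-(f+L_\pm)=G(\tau(t))-G(\pm\tfrac\pi4)\longrightarrow0\quad\text{in }\HH^s\text{ as }t\to\pm\infty.
\]
The other limit follows, because $\HH^s\subset H^s$ and $e^{it\Delta}$ is unitary on $H^s$.
\end{proof}

\subsection{Uniqueness}
A second solution in the class of Theorem \ref{main}~$(ii)$ is not assumed to lie in any Strichartz space. We compare it with $U$ by means of a Sobolev space of negative order, an idea due to Furioli--Terraneo \cite{FT}; see also Han--Fang \cite{HF} for estimates like \eqref{negative} below.

Here, and only here, we use the fractional Leibniz rule \cite[Theorem 1]{GO}:
\[
\|ab\|_{W^{s,r}}\leq C\big(\|a\|_{W^{s,r_1}}\|b\|_{L^{r_2}}+\|a\|_{L^{r_3}}\|b\|_{W^{s,r_4}}\big),
\]
where $\frac1r=\frac1{r_1}+\frac1{r_2}=\frac1{r_3}+\frac1{r_4}$, $1<r,r_1,r_4<\infty$ and $1<r_2,r_3\leq\infty$. Since $H^s\subset L^3$ and $W^{s,6}\subset L^\infty$, two applications of it give
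\[
\big\||w|^2\psi\big\|_{W^{s,6/5}}\leq C\|w\|_{H^s}\|w\psi\|_{H^s}\leq C\|w\|_{H^s}^2\|\psi\|_{W^{s,6}}.
\]
Moreover $W^{s,6/5}\subset L^{3/2}$. By duality, $L^3\subset W^{-s,6}$ and
\begin{equation}\label{negative}
\big\||w|^2\phi\big\|_{W^{-s,6/5}}\leq C\|w\|_{H^s}^2\|\phi\|_{W^{-s,6}},\qquad w\in H^s,\ \phi\in L^3.
\end{equation}

\begin{prop}\label{unique}
Let $U$ and $U+w$ be global solutions of \eqref{nls} with the same initial value. If $U\in L^2(\R;L^\infty)$ and $w\in\CC(\R;H^s)$, then $w=0$.
\end{prop}

\begin{proof}
The set $\{t:w(t)=0\}$ is closed and contains $0$, and we show that it is open. By translation in time, it suffices to prove that $w=0$ on $J=[-T,T]$ for some $T>0$. The quantity
\[
\eps=\|U\|_{L^2(J;L^\infty)}+\|w\|_{L^\infty(J;H^s)}
\]
tends to $0$ with $T$. Write $F(U+w)-F(U)=|w|^2w+R_1+R_2$, where
\[
R_1=2|U|^2w+U^2\bar w,\qquad R_2=2U|w|^2+\bar Uw^2.
\]
All three terms lie in $L^1(J;L^1+L^2)\subset L^1(J;H^{-2})$, so the Duhamel formula holds in $H^{-2}$. Setting
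\[
\Gamma G=-i\kappa\int_0^te^{i(t-t')\Delta}G(t')\,dt',\qquad K\phi=\Gamma(|w|^2\phi)\quad\text{for }\phi\in L^2(J;L^3),
\]
it reads $w=Kw+\Gamma(R_1+R_2)$.

Let $S=L^\infty(J;L^2)\cap L^2(J;L^6)$, which is contained in $L^2(J;L^3)$. By \eqref{str2}, the H\"older inequality and $H^s\subset L^3$,
\begin{align*}
\|K\phi\|_S&\leq C\big\||w|^2\phi\big\|_{L^2(J;L^{6/5})}\leq C\eps^2\|\phi\|_S,\\
\|\Gamma(R_1+R_2)\|_S&\leq C\|R_1\|_{L^1(J;L^2)}+C\|R_2\|_{L^2(J;L^{6/5})}\leq C\eps^2\|w\|_{L^\infty(J;L^2)}.
\end{align*}
For small $T$, the linear equation $\widetilde w=K\widetilde w+\Gamma(R_1+R_2)$ therefore has a solution $\widetilde w\in S$, and
\begin{equation}\label{absorb}
\|\widetilde w\|_{L^\infty(J;L^2)}\leq\tfrac12\|w\|_{L^\infty(J;L^2)}.
\end{equation}
The difference $\phi=w-\widetilde w$ belongs to $L^2(J;L^3)$ and satisfies $\phi=K\phi$. By \eqref{str2} and \eqref{negative},
\[
\|\phi\|_{L^2(J;W^{-s,6})}\leq C\eps^2\|\phi\|_{L^2(J;W^{-s,6})}<\infty.
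\]
So $w=\widetilde w$ if $T$ is small, and \eqref{absorb} forces $w=0$ on $J$.
\end{proof}

\section{Regularity of the random data and proof of Theorem \ref{main}}\label{S4}

\subsection{An estimate for random signs}
Let $\epsilon=(\epsilon_n)_{n\in\N^3}$ be independent signs, uniformly distributed on $\{-1,1\}$, and let $E_\epsilon$ be the corresponding expectation. For $f=\sum a_nh_n$, put $f^\epsilon=\sum\epsilon_na_nh_n$.

\begin{lem}\label{signs}
For all $f\in\HH^\sigma$, we have $E_\epsilon N(f^\epsilon)^p\leq C\|f\|_{\HH^\sigma}^p$.
\end{lem}

\begin{proof}
Suppose first that $f$ is a finite sum. Each term of \eqref{Y} has the form $\|Mz\|_{L^r}$, with $M$ linear and $r\in\{4,p\}$. We apply in turn the Minkowski inequality (as $r\leq p$), the Khintchine inequality $\|\sum\epsilon_nb_n\|_{L^p_\epsilon}\leq C(\sum|b_n|^2)^{1/2}$, and the triangle inequality in $L^{r/2}$:
\begin{align*}
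\|Mf^\epsilon\|_{L^p_\epsilon L^r_x}\leq\|Mf^\epsilon\|_{L^r_xL^p_\epsilon}
&\leq C\Big\|\sum_n|a_n|^2|Mh_n|^2\Big\|_{L^{r/2}}^{1/2}\\
&\leq C\Big(\sum_n|a_n|^2\|Mh_n\|_{L^r}^2\Big)^{1/2}.
\end{align*}
By Proposition \ref{hermite}, it follows that $E_\epsilon\|f^\epsilon\|_Y^p\leq C\|f\|_{\HH^\sigma}^p$. Lower semicontinuity and the Fatou lemma extend this bound to all $f\in\HH^\sigma$. We apply it to $e^{-i\tau H}f$, note that $(e^{-i\tau H}f)^\epsilon=e^{-i\tau H}f^\epsilon$, and integrate over $\tau\in I$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
With $\delta$ given by Proposition \ref{fixed}, define the closed sets
\[
\Sigma=\{f\in\HH^\sigma:N(f)\leq\delta\},\qquad B_\eta=\{f\in\HH^\sigma:\|f\|_{\HH^\sigma}\leq\eta\}.
\]
Propositions \ref{global} and \ref{unique} give $(ii)$ and $(iii)$.

Next, $\mu(B_\eta)>0$ for every $\eta>0$. Indeed, choose $\Lambda$ with $\sum_{\lambda_n>\Lambda}\lambda_n^{2\sigma}|c_n|^2\leq\eta^2/4$, and consider the independent events
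\[
\sum_{\lambda_n>\Lambda}\lambda_n^{2\sigma}|c_ng_n|^2\leq\frac{\eta^2}2,\qquad \sum_{\lambda_n\leq\Lambda}\lambda_n^{2\sigma}|c_ng_n|^2\leq\frac{\eta^2}2.
\]
The first has probability at least $\frac12$ by the Markov inequality. The second involves finitely many Gaussian variables and has positive probability.

Finally we use the symmetrisation argument of Burq--Tzvetkov \cite[Appendix A.2]{BT2}. For each choice of signs, the map $f\mapsto f^\epsilon$ preserves both $\mu$ and $B_\eta$. By the Fubini theorem and Lemma \ref{signs},
\[
\delta^p\mu(B_\eta\setminus\Sigma)\leq\int_{B_\eta}N(f)^p\,d\mu(f)=\int_{B_\eta}E_\epsilon N(f^\epsilon)^p\,d\mu(f)\leq C\eta^p\mu(B_\eta).
\]
Thus $\mu(\Sigma\mid B_\eta)\geq1-C(\eta/\delta)^p$, which proves $(iv)$. For small $\eta$ we get $P(\Omega')=\mu(\Sigma)\geq\frac12\mu(B_\eta)>0$, which proves $(i)$.\qed
\medskip

\noindent\textit{Remarks.} $(i)$ The proof uses only that the $g_n$ are independent, symmetric and bounded in $L^2(\Omega)$, and that $P(|g_n|<r)>0$ for all $n$ and all $r>0$. Theorem \ref{main} therefore holds for every such sequence, with no assumption on higher moments.

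$(ii)$ In the Gaussian case one also recovers the quantitative bound stated after \cite[Theorem 1.2]{BPT}. Repeat the proof of Lemma \ref{signs} with the $g_n$ in place of the signs and with a moment of order $\ell\geq p$, using the Minkowski inequality in $\tau$ as well. The Khintchine constant is $O(\sqrt\ell)$, so $\|N(u_0^\omega)\|_{L^\ell(\Omega)}\leq C\sqrt\ell\,\|u_0\|_{\HH^\sigma}$. The Markov inequality, optimised in $\ell$, gives $P(\Omega')\geq1-C\exp(-c/\|u_0\|_{\HH^\sigma}^2)$ for some $c>0$.

\end{document}
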